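\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ipc}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the Landscape Law on graphs]{A short proof of the Landscape Law\\ for Jacobi operators on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

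\begin{abstract}
We give a short, self-contained proof of the Landscape Law of Shou, Wang and Zhang, which bounds the integrated density of states of a Jacobi operator on a graph by the counting function of the localization landscape. The proof works directly from volume growth and the Poincar\'e inequality, without heat kernel bounds or a Harnack inequality. It also gives a stronger result: the negative term in the lower bound can be dropped, for all admissible potentials and bond strengths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An electron in a disordered solid is commonly described by a tight-binding Hamiltonian $H$ on a graph. The integrated density of states (IDS) records how many energy levels per site lie below a given energy. Filoche and Mayboroda \cite{FM} observed that much spectral information can be read off from a single function, the localization landscape $u$, which solves $Hu=1$. The \emph{Landscape Law} makes this quantitative. It compares the IDS at energy $E$ with the number of boxes of size $E^{-1/2}$ in which $1/u\le E$ somewhere. It was proved in the continuum by David, Filoche and Mayboroda \cite{DFM}, on the lattice by Arnold, Filoche, Mayboroda, Wang and Zhang \cite{AFMWZ}, and for Jacobi operators on graphs by Shou, Wang and Zhang \cite{SWZ}.

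The purpose of this paper is to give a simpler proof of the graph theorem \cite[Theorem~1.1]{SWZ}. We begin with its setting.

Let $\Gamma=(\V,\mathcal E)$ be an infinite connected graph with shortest-path distance $d$. We write $x\sim y$ for neighbors, $B(x,r)=\{y:d(x,y)\le r\}$ for real $r\ge0$, and $|S|$ for the cardinality of $S\subset\V$. The mean of $f$ over a ball $B$ is $f_B=|B|^{-1}\sum_{y\in B}f(y)$.

\begin{assumption}\label{ass}
There are $\alpha,\lambda\ge1$ and $c_1,c_2,C_P>0$ such that, for all $x\in\V$, $r\ge1$ and $f:\V\to\R$, the ball $B=B(x,r)$ satisfies the volume bounds
\begin{equation}\label{eq:vol}
c_1r^\alpha\le |B|\le c_2r^\alpha
\end{equation}
and the weak Poincar\'e inequality
\begin{equation}\label{eq:PI}
\sum_{y\in B}\big(f(y)-f_B\big)^2\le C_P\,r^2\sum_{y,z\in B(x,\lambda r):\,y\sim z}\big(f(y)-f(z)\big)^2 .
\end{equation}
\end{assumption}

We may take $c_1\le1$. By \eqref{eq:vol}, the maximal degree $M_\Gamma$ is finite. In \cite{SWZ} the Poincar\'e inequality is written with a degree-weighted mean; that version implies \eqref{eq:PI}, since $f_B$ is the constant that minimizes the left side. The standard examples are graphs roughly isometric to $\Z^d$ and, more generally, graphs with two-sided Gaussian heat kernel bounds \cite{Barlow}.

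Fix a finite nonempty set $A\subset\V$, a potential $V_x\ge0$, and bond strengths $\mu_{xy}=\mu_{yx}\in[0,1]$. The Jacobi operator on $\ell^2(A)$ with Dirichlet boundary conditions is
\[
H^Af(x)=\big(\deg(x)+V_x\big)f(x)-\sum_{y\in A:\,y\sim x}\mu_{xy}f(y),\qquad x\in A.
\]
Its IDS $N(E)$ is the number of eigenvalues $\le E$, counted with multiplicity and divided by $|A|$. Its \emph{landscape function} is the solution of $H^Au=1$ on $A$, which is unique and positive (Lemma~\ref{lem:u}). Functions on $A$, including $u$, are always extended by zero to $\V$.

\begin{definition}
Fix a constant $b$. For each $r>0$, let $\mathcal P(r)$ be any covering of $\V$ by balls of radius $r$ in which each vertex lies in at most $b$ balls. The \emph{landscape counting function} is
\[
N_u(E)=\frac{\#\F(E)}{|A|},\qquad\text{where}\quad
\F(E)=\Big\{B\in\mathcal P(E^{-1/2}):\ \max_Bu\ge 1/E\Big\}.
\]
\end{definition}

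By \eqref{eq:vol}, such coverings exist with $b$ depending only on $\Gamma$: take as centers a maximal set of vertices with mutual distances greater than $r$.

\subsection{Main results}

The Landscape Law of \cite{SWZ} consists of the upper bound $N(E)\le N_u(CE)$ and, for each $0<\kappa<1/4$, the lower bounds
\begin{align}
N(E)&\ge a_1\kappa^\alpha N_u(a_3\kappa^{\alpha+2}E)-a_2N_u(a_4\kappa^{\alpha+4}E),&& E\le a^*\kappa^{-4},\label{eq:old1}\\
N(E)&\ge a_1'N_u(a_3'\kappa^{2}E)-a_2'N_u(a_4'\kappa^{4}E),&& E>a^*\kappa^{-4},\label{eq:old2}
\end{align}
with positive constants independent of $A$, $V$, $\mu$ and $\kappa$. We prove it in the following stronger form.

\begin{theorem}[Landscape Law for graphs]\label{thm:main}
Under Assumption~\ref{ass}, there are $c,C>0$, depending only on $b$ and the constants in that assumption, such that the following hold for all $A$, $V$, $\mu$ as above and all $E>0$.
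\begin{enumerate}[(i)]
\item Upper bound: $N(E)\le N_u(CE)$.
\item Lower bound: $N(E)\ge c\,N_u(E')$ whenever $0<E'\le cE$.
\end{enumerate}
In particular, \eqref{eq:old1} and \eqref{eq:old2} hold.
\end{theorem}

For the last statement, take $E'=c\kappa^{\alpha+2}E$ or $E'=c\kappa^2E$ in (ii). This gives both inequalities with $a_1=a_3=a_1'=a_3'=c$, whatever the other constants are.

In earlier work the negative term was removed under a doubling condition on $u^2$ \cite{DFM,AFMWZ}, or in expectation for i.i.d.\ disorder by means of Lifshitz tails \cite{DFM,AFMWZ,SWZ}. The related two-sided bounds of Bachmann, Froese and Schraven on $\R^d$ \cite{BFS1,BFS2} assume Kato-type or Harnack-type conditions. Since Theorem~\ref{thm:main} is deterministic, we may simply take expectations.

\begin{corollary}[Landscape Law for random models]
Under Assumption~\ref{ass}, for any joint distribution of $V_x\ge0$ and $\mu_{xy}\in[0,1]$,
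\[
c\,\E N_u(cE)\le\E N(E)\le\E N_u(CE)\qquad\text{for all }E>0.
\]
\end{corollary}

This is the comparison in \cite[Corollary~1.3]{SWZ}, without the hypotheses made there on independence, harmonic weights and the shape of $A$. The Lifshitz tail estimates of \cite{SWZ} are separate results, which we do not treat.

\subsection{Method and earlier work}

As in \cite{DFM,AFMWZ,SWZ}, the upper bound comes from imposing mean zero on the counted balls, and the lower bound comes from test functions $\chi u$ with $\chi$ a cutoff. Such a test function works on a ball only if $u$ is not much larger nearby. The earlier proofs discard the balls where this fails. That is the source of the negative term, of the second scale $\kappa$, and of the need to average over many coverings.

We discard no ball. Instead we move from the given ball to a vertex $y$ that maximizes $\sqrt u$ minus the distance. Near $y$, the landscape is automatically under control on the scale $R=\sqrt{u(y)}$. Hence a fixed proportion of the vertices of $B(y,R)$ are centers of good test functions, and these pay for all the counted balls in $B(y,2R)$.

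The only regularity estimate needed is Lemma~\ref{lem:mass}, which we prove directly. It replaces the Moser--Harnack inequality, which \cite{SWZ} derives from the elliptic Harnack inequality and exit time bounds. A one-line identity replaces the truncation of the bond strengths, and we never need to compare different coverings.

The individual tools are classical. The choice of $y$ is the device behind Ekeland's variational principle \cite{Ekeland}. Lemma~\ref{lem:mass} uses the level set method of De Giorgi and Stampacchia \cite{DG,Stampacchia}; see \cite{CG} for mean value inequalities on graphs. Following the growth of $u$ to larger scales also occurs, in a different form, in the probabilistic arguments of \cite{DFM,AFMWZ,SWZ}.

\subsection{Outline}
Section~\ref{sec:pre} proves two standard lemmas, one on the operator and one on the graph. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, using only these lemmas and the min-max principle.

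We write $X\lesssim Y$, or $Y\gtrsim X$, if $X\le KY$ with $K$ depending only on $b$ and the constants in Assumption~\ref{ass}.

\section{Preliminaries}\label{sec:pre}

Orient the edges arbitrarily, and put $\nabla_ef=f(x)-f(y)$ for $e=(x,y)$. Sums over $e$ count each edge of $\Gamma$ once. Let $\D(f)=\sum_e(\nabla_ef)^2$ and $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. For finitely supported $f$ we have $\sum_e\nabla_ef\,\nabla_eg=\ipc{f}{-\Delta g}$.

\subsection{The operator and the landscape function}

For $f\in\ell^2(A)$,
\begin{equation}\label{eq:form}
\ipc{f}{H^Af}=\sum_{e=(x,y)}\big(f(x)^2+f(y)^2-2\mu_{xy}f(x)f(y)\big)+\sum_xV_xf(x)^2 .
\end{equation}
Part (c) below is the landscape uncertainty principle of \cite{ADFJM,WZ}.

\begin{lemma}\label{lem:u}\mbox{}
\begin{enumerate}[(a)]
\item $\D(f)\le2\ipc{f}{H^Af}$ for $f\in\ell^2(A)$. In particular, $H^A$ is positive definite.
\item $u>0$ on $A$, and $-\Delta u+Vu\le1$ on all of $\V$.
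\item For every $\chi:\V\to\R$,
\begin{equation}\label{eq:ucp}
\ipc{\chi u}{H^A(\chi u)}=\sum_x\chi(x)^2u(x)+\sum_{e=(x,y)}\mu_{xy}u(x)u(y)(\nabla_e\chi)^2 .
\end{equation}
In particular, $\ipc{f}{H^Af}\ge\sum_{x\in A}f(x)^2/u(x)$ for $f\in\ell^2(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In \eqref{eq:form}, use
\[
s^2+t^2-2\mu st=\tfrac{1+\mu}2(s-t)^2+\tfrac{1-\mu}2(s+t)^2\ge\tfrac12(s-t)^2 .
\]
Since $\Gamma$ is infinite and connected, $\D(f)>0$ for nonzero $f\in\ell^2(A)$.

(b) Split $u=u_+-u_-$ into its positive and negative parts. The off-diagonal entries of $H^A$ are nonpositive, so $0\le\ipc{u_-}{H^Au}\le-\ipc{u_-}{H^Au_-}$, and therefore $u_-=0$. For $x\in A$, the equation $H^Au=1$ now gives
\[
1\le(\deg(x)+V_x)u(x)\le1+\sum_{y\sim x}u(y),
\]
which proves both claims on $A$. Outside $A$ we have $u=0$ and $-\Delta u\le0$.

(c) Subtract $\ipc{\chi^2u}{H^Au}=\sum_x\chi(x)^2u(x)$ from the left side of \eqref{eq:ucp}. The diagonal terms cancel, and each edge leaves $\mu_{xy}u(x)u(y)(\chi(x)-\chi(y))^2$. For the last claim, take $\chi=f/u$ on $A$.
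\end{proof}

\subsection{Consequences of the Poincar\'e inequality}

Part (b) below is the Faber--Krahn inequality, and the argument is standard; compare \cite{SC}.

\begin{lemma}\label{lem:PI}
Let $f:\V\to\R$ have finite support.
\begin{enumerate}[(a)]
\item If $\{B_i\}$ is a family of balls of radius $r>0$ and each vertex lies in at most $k$ of them, then
\[
\sum_i\sum_{y\in B_i}\big(f(y)-f_{B_i}\big)^2\lesssim k\,r^2\,\D(f).
\]
\item If the support of $f$ has $m\ge1$ vertices, then $\|f\|^2\lesssim m^{2/\alpha}\,\D(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $r<1$, the balls are single vertices and the left side is zero. Let $r\ge1$, and suppose that a vertex $x$ lies in $n$ of the concentric balls of radius $\lambda r$. The corresponding $B_i$ lie in $B(x,(\lambda+1)r)$, so $nc_1r^\alpha\le kc_2(\lambda+1)^\alpha r^\alpha$. Thus $n\lesssim k$, and it remains to sum \eqref{eq:PI} over $i$.

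(b) Define $r\ge1$ by $c_1r^\alpha=2m$. Every ball $B$ of radius $r$ has $|B|\ge2m$, so Cauchy--Schwarz gives $|B|f_B^2\le\frac12\sum_Bf^2$. Equivalently, $\sum_Bf^2\le2\sum_B(f-f_B)^2$. Sum this over the balls $B(z,r)$, $z\in\V$. Each vertex lies in at least $c_1r^\alpha$ and at most $c_2r^\alpha$ of them, so (a) gives $\|f\|^2\lesssim r^2\D(f)$.
\end{proof}

\section{Proof of the Landscape Law}\label{sec:proof}

\subsection{Proof of the upper bound, Theorem~\ref{thm:main}(i)}

Suppose that $f\in\ell^2(A)$ satisfies $f_B=0$ for all $B\in\F(E)$. Each vertex of $A$ either has $1/u>E$ or lies in a ball of $\F(E)$. Therefore
\[
E\|f\|^2\le\sum_{x\in A}\frac{f(x)^2}{u(x)}+E\sum_{B\in\F(E)}\sum_{x\in B}\big(f(x)-f_B\big)^2\lesssim\ipc{f}{H^Af},
\]
by Lemma~\ref{lem:PI}(a) with $r=E^{-1/2}$ and Lemma~\ref{lem:u}(a),(c). So, for a large enough $C$, no nonzero $f$ in the span of the eigenvectors with eigenvalues $\le E/C$ satisfies these $\#\F(E)$ linear conditions. Hence $N(E/C)\le N_u(E)$ for all $E>0$, which is (i). \qed

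\subsection{Proof of the lower bound, Theorem~\ref{thm:main}(ii)}

For $r\ge1$, call a vertex $x$ \emph{$r$-flat} if
\begin{equation}\label{eq:flat}
r^2\le50\,u(x)\qquad\text{and}\qquad u\le50\,u(x)\ \text{ on }B(x,3r).
\end{equation}

\begin{lemma}\label{lem:mass}
If $x$ is $r$-flat, then $\big|\{y\in B(x,r):u(y)>u(x)/2\}\big|\gtrsim r^\alpha$.
\end{lemma}

\begin{proof}
Put $h=u(x)$ and $L=50h/r$, so that $50h\le L^2$ by \eqref{eq:flat}. Subtract a cone from $u$:
\[
w(y)=u(y)-h/2-L\,d(x,y),\qquad W=\max_{B(x,r)}w\ge h/2 .
\]
For $0\le s<W$, let $f_s$ equal $(w-s)_+$ on $B(x,r)$ and zero elsewhere. Let $m(s)\ge1$ be the size of its support. Then $0\le f_s\le50h\le L^2$. Since $u>h/2$ on the support of $f_0$, it suffices to show that $m(0)\gtrsim r^\alpha$.

By \eqref{eq:flat}, $w<0$ on $B(x,3r)\setminus B(x,r)$, so $f_s=(w-s)_+$ throughout $B(x,3r)$. At most $M_\Gamma m(s)$ edges meet the support of $f_s$, and they all lie in $B(x,3r)$. The map $t\mapsto(t-s)_+$ is nondecreasing and $1$-Lipschitz, so on each of these edges
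\[
(\nabla_ef_s)^2\le\nabla_ef_s\,\nabla_ew\le\nabla_ef_s\,\nabla_eu+L|\nabla_ef_s|
\le\nabla_ef_s\,\nabla_eu+\tfrac12(\nabla_ef_s)^2+\tfrac12L^2 .
\]
Summing over them and using $-\Delta u\le1$, we get
\[
\D(f_s)\le2\ipc{f_s}{-\Delta u}+M_\Gamma L^2m(s)\le(2+M_\Gamma)L^2m(s).
\]
Lemma~\ref{lem:PI}(b) then gives $\|f_s\|^2\lesssim L^2m(s)^{1+2/\alpha}$.

Now let
\[
\theta=\inf_{0\le s<W}\frac{m(s)}{(W-s)^\alpha},
\]
which is positive because $m(s)\ge1$. We have $f_s\ge\frac{W-s}2$ on at least $m(\frac{W+s}2)\ge\theta(\frac{W-s}2)^\alpha$ vertices. Hence
\[
\theta\,(W-s)^{\alpha+2}\lesssim\|f_s\|^2\lesssim L^2m(s)^{1+2/\alpha}.
\]
Divide by $(W-s)^{\alpha+2}$ and take the infimum over $s$. This gives $\theta\lesssim L^2\theta^{1+2/\alpha}$, that is, $\theta\gtrsim L^{-\alpha}$. Therefore $m(0)\ge\theta W^\alpha\gtrsim(h/L)^\alpha\gtrsim r^\alpha$.
\end{proof}

We will show that, for a suitable constant $C_0$,
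\begin{equation}\label{eq:goal}
N_u(E)\lesssim N(C_0E)\qquad\text{for all }E>0 .
\end{equation}
Since $N$ is nondecreasing, applying \eqref{eq:goal} at $E'$ proves Theorem~\ref{thm:main}(ii).

\medskip
\noindent\textbf{Case I: $E\le1$.} Let $r=E^{-1/2}\ge1$, and let $S\subset A$ be the set of $r$-flat vertices. We compare both sides of \eqref{eq:goal} with $|S|$.

\smallskip
\noindent\emph{Step 1: flat vertices give eigenvalues.}
For $x\in S$, let $\chi_x(y)=\min\{1,(2-d(x,y)/r)_+\}$. This function equals $1$ on $B(x,r)$, vanishes outside $B(x,2r)$, and changes by at most $1/r$ along an edge. Every edge meeting $B(x,2r)$ lies in $B(x,3r)$. So \eqref{eq:ucp} and \eqref{eq:flat}, followed by Lemma~\ref{lem:mass}, give
\[
\ipc{\chi_xu}{H^A(\chi_xu)}\lesssim r^\alpha\big(u(x)+u(x)^2r^{-2}\big)\lesssim r^{\alpha-2}u(x)^2\lesssim E\,\|\chi_xu\|^2 .
\]
Let $X$ be a maximal subset of $S$ with mutual distances greater than $5r$. The balls $B(x,5r)$, $x\in X$, cover $S$, so $|S|\lesssim r^\alpha|X|$. The supports of the functions $\chi_xu$, $x\in X$, are disjoint, and no edge joins two of them. Thus $\ipc{f}{H^Af}\lesssim E\|f\|^2$ on their span, which has dimension $|X|$. By the min-max principle, for $C_0$ large enough,
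\begin{equation}\label{eq:step1}
|S|\lesssim r^\alpha\,|A|\,N(C_0E).
\end{equation}

\smallskip
\noindent\emph{Step 2: counted balls give flat vertices.}
Let $B\in\F(E)$, and choose $z\in B$ with $u(z)\ge r^2$. The function $\sqrt{u}-d(\cdot,z)$ is positive at $z$ and nonpositive outside the finite set $A$, so it attains its maximum over $\V$ at some vertex $y$. Put $R=\sqrt{u(y)}$. Comparing $y$ with $z$ gives $R\ge r+d(y,z)$, and hence
\[
R\ge r\qquad\text{and}\qquad B\subset B(z,2r)\subset B(y,2R).
\]
Comparing $y$ with an arbitrary vertex $v$ gives $\sqrt{u(v)}\le R+d(v,z)-d(y,z)\le R+d(v,y)$, and hence
\begin{equation}\label{eq:peak}
u\le25R^2\quad\text{on }B(y,4R).
\end{equation}
In particular, $y$ is $R$-flat. By Lemma~\ref{lem:mass}, there are $\gtrsim R^\alpha$ vertices $x\in B(y,R)$ with $u(x)>R^2/2$. Each of them is $r$-flat, by \eqref{eq:peak} and because $r\le R$ and $B(x,3r)\subset B(y,4R)$. We have shown that every $B\in\F(E)$ lies in a ball $B(y,2R)$ with $R\ge1$ and
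\[
|S\cap B(y,2R)|\gtrsim R^\alpha .
\]

Now apply Vitali's selection to these finitely many larger balls. That is, go through them in order of decreasing radius, keeping a ball if it is disjoint from those already kept. The kept balls $B(y_j,2R_j)$ are disjoint, and the balls $B(y_j,6R_j)$ cover every $B\in\F(E)$. Since $\mathcal P(r)$ has overlap at most $b$,
\begin{equation}\label{eq:step2}
r^\alpha\,\#\F(E)\lesssim\Big|\bigcup_{B\in\F(E)}B\Big|\lesssim\sum_jR_j^\alpha\lesssim\sum_j|S\cap B(y_j,2R_j)|\le|S| .
\end{equation}
Together, \eqref{eq:step1} and \eqref{eq:step2} prove \eqref{eq:goal}.

\medskip
\noindent\textbf{Case II: $E>1$.} Let $\Omega=\{x:u(x)\ge1/E\}\subset A$, so that $\#\F(E)\le b|\Omega|$. Since $u$ decreases along every edge leaving $\Omega$, we have $\sum_{x\in\Omega}(-\Delta u)(x)\ge0$. Summing the inequality in Lemma~\ref{lem:u}(b) over $\Omega$ therefore gives
\[
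\frac1E\sum_{x\in\Omega}V_x\le\sum_{x\in\Omega}V_xu(x)\le|\Omega| .
\]
So at least half of the vertices of $\Omega$ have $V_x\le2E$. For $f$ supported on those vertices, \eqref{eq:form} gives $\ipc{f}{H^Af}\le(2M_\Gamma+2E)\|f\|^2$. If $C_0\ge2M_\Gamma+2$, the min-max principle yields $|A|\,N(C_0E)\ge|\Omega|/2$. This proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}
The proof also allows one to count vertices instead of balls. Let
\[
\nu(E)=\min\{1,E\}^{\alpha/2}\,\frac{|\{x\in A:1/u(x)\le E\}|}{|A|}.
\]
Then $\nu(E)\lesssim N_u(E)\lesssim\nu(50E)$. The first inequality holds because $\F(E)$ covers $\{u\ge1/E\}$. The second follows from \eqref{eq:step2} and \eqref{eq:flat} if $E\le1$, and from $\#\F(E)\le b|\Omega|$ if $E>1$. Theorem~\ref{thm:main} therefore gives $\nu(cE)\lesssim N(E)\lesssim\nu(50CE)$ for all $E>0$. This is a graph analogue of the volume bounds in \cite{BFS1,BFS2}, with no condition on the potential other than $V\ge0$.
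\end{remark}

\end{document}
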